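\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Po}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}

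\title{Vanishing cycles and lifts of partial Hasse invariants\\ on genus zero curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bogo and Li proved that, on a non-compact genus zero curve in a Hilbert modular variety, powers of the partial Hasse invariants lift to twisted modular forms in characteristic zero. We give a short proof, for the same curves and the same primes, that uses no differential equations, Lyapunov exponents or multiplier systems. It rests on one observation: a vanishing cycle at a cusp defines an integral vector field that is congruent to its own $p$-th power. The proof also lifts the partial Hasse invariants themselves, with no condition on the elliptic points.
\end{abstract}

The Hasse invariant of an elliptic curve in characteristic $p$ is the scalar $a$ in the relation $\partial^p=a\partial$ satisfied by an invariant vector field. It vanishes exactly at the supersingular curves, and its $q$-expansion is $1$. The second fact has a one-line explanation \cite[\S2.0]{Ka}: the canonical vector field of the Tate curve is $x\,d/dx$, and
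\begin{equation}\label{eq:Gm}
\Bigl(x\frac{d}{dx}\Bigr)^p\equiv x\frac{d}{dx}\mod p\,.
\end{equation}

On the Hilbert modular variety $M_F$ of a totally real field $F$ of degree $g\ge2$, the Hasse invariant factors into $g$ partial Hasse invariants, whose divisors $D_1,\dots,D_g$ cover the non-ordinary locus \cite{Go,AG}. These factors do not lift to characteristic zero. Bogo and Li \cite{BL} discovered that the obstruction disappears on a non-compact genus zero curve $Y=\Po/\Gamma\hookrightarrow M_F$ with a modular embedding, if one admits as lifts the twisted modular forms of M\"oller and Zagier \cite{MZ}. They applied these lifts to Atkin polynomials in \cite{BL2}.

The purpose of this note is to deduce their theorem from \eqref{eq:Gm}. Suppose that $Y$ has an integral model over $\OO_K[S^{-1}]$, with a Hauptmodul $t$ vanishing at $\ii\infty$. Let $\ph_{\fp,j}(t)$ be the polynomial whose roots are the points where the reduction of $Y$ modulo $\fp$ meets $D_j$. Precise definitions are in Section~\ref{sec:curves}.

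\begin{theorem*}[Theorem~\ref{thm:main}]
Let $\fp$ be a prime of $K$ over an odd prime $p\notin S$, let $n\ge1$, and let $\vec k$ be $n$ times the weight of the $j$-th partial Hasse invariant. The space $M_{\vec k}$ of twisted modular forms of weight $\vec k$ and trivial multiplier system is non-zero, and it contains a unique form $h=1+O(t^{\dim M_{\vec k}})$. This form has the following properties.
\begin{enumerate}
\item Its zeros are described by a $\fp$-integral polynomial in $t$ whose reduction has the same zeros as $\ph_{\fp,j}(t)$.
\item Its $t$-expansion at every cusp is congruent to $1$ modulo $\fp$.
\end{enumerate}
\end{theorem*}

The main theorem of Bogo and Li \cite[Theorem~1]{BL} is the case where $n$ is the least common multiple $N$ of the orders of the elliptic points; see Corollary~\ref{cor:BL} and Section~\ref{sec:ex}. For $n=1$ they obtain a lift under a condition on the elliptic points, and they show that its multiplier system is trivial when $p$ is large \cite[Theorem~2]{BL}. Neither restriction is needed here.

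The proof in \cite{BL} depends on Bogo's study \cite{B} of the Picard--Fuchs equations of $Y$. Extending a method of Bouw and M\"oller \cite{BM}, he proves that their solutions are integral by lifting solutions modulo powers of $p$. He then establishes congruences between the solutions, and determines the zeros and the degree of the polynomials that occur in them. In \cite{BL} these polynomials are multiplied by auxiliary forms of fractional weight, and the weight and multiplier system of the product are computed from the Lyapunov exponents.

We start instead from a quotient of periods, which visibly has the right weight and no multiplier. At a cusp, the periods are the coordinates of the vector field $x\,d/dx$ along a cocharacter of the limiting torus. This gives their integrality and the congruence at once (Proposition~\ref{prop:cusp}). It then remains to clear denominators and to lift a polynomial. No result of \cite{B} or \cite{BL} enters the proof. The general facts we quote on degenerations are listed in Section~\ref{sec:cusp}; their role is to avoid enlarging $S$.

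Several of the ideas are borrowed. The use of \eqref{eq:Gm} is the classical one, carried out for Hilbert modular varieties in \cite{Go,AG}. The arithmetic study of locally invariant periods goes back to Andr\'e \cite[Ch.~IX]{An}. Daw and Orr \cite{DO} describe these periods through the formal torus of a semi-abelian model, and the second step in the proof of Proposition~\ref{prop:cusp} is a version of their comparison between formal and complex uniformization. M\"oller and Zagier \cite{MZ} had already explained the integrality in the example of Bouw and M\"oller by means of the ambient Hilbert modular surface. Recovering a Hasse polynomial by truncating a power series is an idea of Igusa \cite{Ig}, used in \cite{B} in degrees less than $p$.

\section{Genus zero curves in Hilbert modular varieties}\label{sec:curves}

\subsection{Integral models}\label{sec:model}

Let $F\subset\R$ be totally real, with embeddings $\sigma_1=\mathrm{id},\sigma_2,\dots,\sigma_g$. A component of $M_F$ has the form $\Po^g/\SL(\Lambda)$, where $\Lambda$ is an $\OO_F$-lattice of row vectors in $F^2$. Let $\Gamma\subset\SL(\Lambda)$ be a Fuchsian group of finite covolume and genus zero with a cusp at $\ii\infty$. Let $\varphi\colon\Po\to\Po^g$ be a \emph{modular embedding}: a holomorphic map with $\varphi_1(\tau)=\tau$ and $\varphi_i(\gamma\tau)=\sigma_i(\gamma)\varphi_i(\tau)$ for $\gamma\in\Gamma$. For $\delta=(\delta',\delta'')\in F^2$ put
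\[
\delta_i(\tau)=\sigma_i(\delta')\varphi_i(\tau)+\sigma_i(\delta'')\,.
\]
The polarized abelian variety with real multiplication attached to $\varphi(\tau)$ is
\[
A_\tau=\C^g/\{(\delta_1(\tau),\dots,\delta_g(\tau)):\delta\in\Lambda\}\,.
\]

We work with an integral model of $Y=\Po/\Gamma$ as in \cite[\S1.2]{BL}. Thus $K\subset\C$ is a number field, $S$ is a finite set of rational primes containing those that ramify in $F$ or $K$, and $R=\OO_K[S^{-1}]$. The Hauptmodul $t$ vanishes at $\ii\infty$. The finite set $\Sigma\subset R\cup\{\infty\}$ contains $\infty$ and the values of $t$ at the cusps and elliptic points. The model is a polarized abelian scheme with real multiplication by $\OO_F$,
\[
\X\longrightarrow U=\Spec R\bigl[t,\,(t-s)^{-1}:s\in\Sigma\setminus\{\infty\}\bigr]\,,
\]
whose pull-back to $\Po^\circ=\Po\setminus t^{-1}(\Sigma)$ is locally isomorphic to the family $(A_\tau)$. We may assume that $K$ contains every $\sigma_i(F)$, since adjoining these fields ramifies no prime outside $S$.

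Fix an odd prime $p\notin S$ and a prime $\fp\mid p$ of $K$, with local ring $R_\fp\subset K$ and residue field $k_\fp$. As in \cite{BL}, the points $s\in\Sigma$ are required to have distinct reductions $\bar s$. Let $W\supset R_\fp$ be the ring of Witt vectors of $\Fb$, and choose an embedding $W\subset\C$ extending that of $R_\fp$. We write $W\ls u=W\ps u[1/u]$. A unit of this ring is a power of $u$ times a unit of $W\ps u$, so \emph{it has the same order in $u$ as its reduction modulo $p$}.

For $s\in\Sigma$ put $t_s=t-s$, or $t_s=1/t$ if $s=\infty$. Setting $u^r=t_s$ for some $r\ge1$, we can pull $\X$ back to $W\ls u$. If $s$ is not a cusp, then for suitable $r$ this pull-back extends to an abelian scheme with real multiplication over $W\ps u$. Its closed fiber is what one means by the fiber $\X_{\bar s}$ of the model at $\bar s$. This is no additional hypothesis. Indeed, the local monodromy at $s$ is finite, so for suitable $r$ the family extends over the generic point of $u=0$, and abelian schemes over the punctured spectrum of $W\ps u$ extend over the closed point \cite[Corollary~4]{VZ}.

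\subsection{Partial Hasse invariants and the non-ordinary locus}

The action of $\OO_F$ splits $\Lie(\X/U)$ into $g$ line bundles, on which $\OO_F$ acts through $\sigma_1,\dots,\sigma_g$. The coordinate ring of $U\otimes_RR_\fp$ is factorial, so over it they have generators $\partial_1,\dots,\partial_g$.

Modulo $\fp$, the $p$-th power of an invariant vector field is again an invariant vector field. This operation is additive and $p$-linear, and it commutes with $\OO_F$. Since $p$ is unramified in $F$, for each $j$ there is a unique $j'$ such that $\sigma_{j'}(x)^p\equiv\sigma_j(x)\bmod\fp$ for all $x\in\OO_F$. Therefore
\begin{equation}\label{eq:hasse}
\partial_{j'}^{\,p}\equiv a_j\,\partial_j\mod\fp
\end{equation}
for a function $a_j\in k_\fp(t)$ that is regular away from the points $\bar s$. The $p$-th power operation is the tangent map of Verschiebung, so $a_j$ is the $j$-th \emph{partial Hasse invariant} of \cite{Go,AG}, written in the basis $(\partial_i)$. Its weight is $p\vec e_{j'}-\vec e_j$, where $(\vec e_i)$ is the standard basis of $\Z^g$, and $D_j$ is the locus where this invariant vanishes. We put
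\[
\ph_{\fp,j}(t)=\prod_{t_0\in\Fb,\ \X_{t_0}\in D_j}(t-t_0)\,,
\]
where $t_0$ is not the reduction of a cusp. Proposition~\ref{prop:cusp} will show that $a_j\neq0$, so the product is finite.

\subsection{Twisted modular forms and periods}\label{sec:tmf}

For $\gamma\in\Gamma$ with bottom row $\beta$, put $J_i(\gamma,\tau)=\beta_i(\tau)$. Then for all $\delta\in F^2$
\begin{equation}\label{eq:cocycle}
J_i(\gamma,\tau)\,\delta_i(\gamma\tau)=(\delta\gamma)_i(\tau)\,.
\end{equation}
Let $\vec k\in\Z^g$ have even sum. A function $f$ has \emph{weight $\vec k$} if $f(\gamma\tau)=f(\tau)\prod_iJ_i(\gamma,\tau)^{k_i}$ for all $\gamma\in\Gamma$. We allow no multiplier system in this definition.

For each cusp $s$ choose a representative on the boundary of $\Po$. The unipotent elements of its stabilizer fix a sublattice $\Lambda_s\subset\Lambda$ of rank one over $\OO_F$, the lattice of \emph{vanishing cycles}. Choose $\delta\in\Lambda_s$ such that $\OO_F\delta$ has finite index prime to $p$ in $\Lambda_s$. If $f$ has weight $\vec k$, then by \eqref{eq:cocycle} the function
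\[
f_s=f\cdot\prod_i\delta_i^{k_i}
\]
is invariant under the stabilizer. Near the cusp it is therefore a function of $t_s$, called the \emph{$t$-expansion} of $f$ at $s$. This is the usual expansion, computed with a matrix of $\SL_2(F)$ that has bottom row $\delta$ and so moves the cusp to $\ii\infty$. Another choice of $\delta$ multiplies it by a constant. The space $M_{\vec k}=M_{\vec k}(\Gamma,\varphi)$ of \emph{twisted modular forms} consists of the holomorphic functions on $\Po$ of weight $\vec k$ whose $t$-expansions are power series. Orders of vanishing at $s\in\Sigma$ are always measured in the parameter $t_s$, so they may be fractional at an elliptic point.

Near a point of $\Po^\circ$, identify $\X_{t(\tau)}$ with $A_\tau$. In terms of the coordinates $z_i$ of $\C^g$, write
\[
\frac{\partial}{\partial z_i}=2\pi\ii\,w_i(\tau)\,\partial_i\,.
\]
The functions $w_i$ are holomorphic and nowhere zero. An automorphism of the polarized family $(A_\tau)$ is an element of $\SL(\Lambda)$ fixing every $\varphi(\tau)$, hence is $\pm1$. So the $w_i$ are well defined up to a common sign. By \eqref{eq:cocycle}, multiplying $z_i$ by $J_i(\gamma,\tau)$ gives an isomorphism $A_{\gamma\tau}\to A_\tau$. Hence $w_i(\gamma\tau)=\pm J_i(\gamma,\tau)w_i(\tau)$, again with a common sign. Fix $j$. Since $p$ is odd, the signs cancel in
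\begin{equation}\label{eq:psi}
\psi=w_{j'}^{\,p}/w_j\,,
\end{equation}
which is thus a holomorphic, nowhere vanishing function on $\Po^\circ$ of weight $p\vec e_{j'}-\vec e_j$.

Finally, a lattice vector $\delta\in\Lambda$, viewed as a local section of $\Lie(\X/U)$, is
\begin{equation}\label{eq:period}
\delta=2\pi\ii\sum_iy_i\,\partial_i\,,\qquad y_i=w_i\delta_i\,.
\end{equation}
If $\delta$ is the vanishing cycle chosen at a cusp $s$, then $\psi_s=y_{j'}^{\,p}/y_j$.

\section{Periods modulo $p$}

\subsection{Vanishing cycles as vector fields}\label{sec:cusp}

We first check that $\X$ degenerates to a split torus along each cusp. We use four standard facts.
\begin{enumerate}
\item[(a)] Every connected finite \'etale cover of $\Spec W\ls u$ is obtained by adjoining a root of $u$. This is Abhyankar's lemma \cite[XIII, 5.3]{SGA1}; tameness is automatic because the generic point of $u=0$ has characteristic zero.
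\item[(b)] For an odd prime $\ell\ne p$, the Hilbert moduli scheme of full level $\ell$ over $W$ is open in a proper $W$-scheme, over which the universal family extends to a semi-abelian scheme with $\OO_F$-action \cite{Ra,Ch}. See also \cite[Theorems 6.4.1.1 and 7.3.3.4]{La}.
\item[(c)] A rational map from $\Spec W\ps u$ to a proper $W$-scheme becomes a morphism after finitely many blow-ups of closed points \cite[\S26]{Li}.
\item[(d)] A semi-abelian scheme whose fibers are tori is a torus \cite[I, 2.11]{FC}. A torus over a connected normal noetherian scheme is split by a finite \'etale cover \cite[X, 5.16]{SGA3}.
\end{enumerate}

\begin{lemma}\label{lem:torus}
Let $s$ be a cusp. For a suitable root $u$ of $t_s$, there are a proper morphism $Z\to\Spec W\ps u$, which is an isomorphism away from the closed point, and a semi-abelian scheme $G/Z$ with $\OO_F$-action extending $\X_{W\ls u}$, with the following property. For every $m\ge1$, the subscheme $Z_m=\{u^m=0\}$ is connected and $G|_{Z_m}$ is a split torus.
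\end{lemma}

\begin{proof}
By (a) we can choose $u$ so that $\X[\ell]$ is constant over $W\ls u$. Then (b) and (c) give $G$ on an iterated blow-up $Z$ of $\Spec W\ps u$.

Suppose that the fiber of $G$ at a point $z\in Z_1$ is an abelian variety. Let $\OO$ be the strict henselization of $Z$ at $z$. For every $m$, the $\ell^m$-torsion points of the fiber lift to $\OO$, so $\X[\ell^m]$ becomes constant over $\OO[1/u]$. The monodromy at a cusp has infinite order, so by (a) the element $u$ has roots of arbitrarily large order in $\OO[1/u]$. This is impossible for a non-zero non-unit of the factorial ring $\OO$. Thus the fiber has a non-trivial toric part. The character group of this part is an $\OO_F$-module, so it has rank at least $g$, and the whole fiber is a torus. By (d), $G|_{Z_m}$ is a torus.

The reduced scheme underlying $Z_m$ is a tree made of $\Spec W$ and projective lines over $\Fb$. These are normal and simply connected. By (d) the sheaf of characters is constant on each of them, hence on the tree, and hence on $Z_m$.
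\end{proof}

\begin{remark}
For all but finitely many $p$ one can take $Z=\Spec W\ps u$, by spreading out the semi-abelian model from characteristic zero. Facts (a)--(c) are needed only to reach every $p\notin S$.
\end{remark}

\begin{proposition}\label{prop:cusp}
At every cusp $s$, the $t$-expansion $\psi_s$ is a unit of $R_\fp\ps{t_s}[1/t_s]$, and
\[
a_j\,\psi_s\equiv1\mod\fp\,.
\]
\end{proposition}

\begin{proof}
Take $G/Z$ as in Lemma~\ref{lem:torus}. The cocharacter group $L$ of $G|_{Z_m}$ does not depend on $m$, and it has rank one over $\OO_F$.

\emph{Step 1: cocharacters give integral vector fields.} Let $\kappa\in L$. The vector fields $\kappa_*(x\,d/dx)$ over the schemes $Z_m$ are compatible. By the theorem on formal functions they come from a global section $\xi_\kappa$ of $\Lie(G/Z)$. On $Z\otimes\Fb$, the section $\xi_\kappa^p-\xi_\kappa$ vanishes modulo every power of $u$, by \eqref{eq:Gm}. All closed points of $Z$ lie on $Z_1$, so Krull's intersection theorem gives
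\begin{equation}\label{eq:xi}
\xi_\kappa^{\,p}\equiv\xi_\kappa\mod p\,.
\end{equation}
Over $Z_1$ the Lie algebra is $L\otimes\OO_{Z_1}$. So if $\OO_F\kappa$ has finite index prime to $p$ in $L$, then $\xi_\kappa$ generates $\Lie(G/Z)$ as an $\OO_F\otimes\OO_Z$-module along $Z_1$, and hence everywhere by Nakayama's lemma.

\emph{Step 2: these vector fields are the vanishing cycles.} Pull $\X$ back to the $u$-line over $K$, and let $G'$ be the identity component of its N\'eron model near $u=0$. Over $\C\ps u$ it coincides with $G$, because $G$ is semi-abelian \cite[\S7.2, \S7.4]{BLR}. View $G'$ as a family of complex Lie groups over a small disc. Its exponential map is a local biholomorphism. So each element $2\pi\ii\,\xi_\kappa(0)$ of the kernel at $u=0$ extends uniquely to a holomorphic section $v_\kappa$ of the kernel near $u=0$. Modulo $u^m$ the group is a split torus, and the only elements of $\C[u]/(u^m)$ with exponential $1$ are the constants in $2\pi\ii\Z$. Hence the Taylor series of $v_\kappa$ is $2\pi\ii\,\xi_\kappa$.

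For $u\neq0$ the kernel is the period lattice. Thus $\kappa\mapsto v_\kappa$ embeds $L$, compatibly with $\OO_F$, in the monodromy invariants of $\Lambda$, which lie in $\Lambda_s$. The image has rank $g$ over $\Z$, and it is saturated because the kernel of the exponential is closed. So the image is $\Lambda_s$.

\emph{Step 3: conclusion.} Let $\kappa$ correspond to the chosen vanishing cycle $\delta$. By \eqref{eq:period} and Step~2,
\[
\xi_\kappa=\sum_iy_i\,\partial_i\,.
\]
By Step~1 this vector field is defined over $W\ls u$ and generates the Lie algebra over $\OO_F\otimes W\ls u$. So every $y_i$ is a unit of $W\ls u$. Comparing the coefficients of $\partial_j$ in \eqref{eq:xi} by means of \eqref{eq:hasse}, we get
\[
a_j\,y_{j'}^{\,p}\equiv y_j\mod p\,.
\]
Since $W\cap K=R_\fp$, it only remains to see that $\psi_s=y_{j'}^{\,p}/y_j$ has coefficients in $K$. As $G'$ is defined over $K$, the group $\mathrm{Aut}(\C/K)$ acts on $L$ compatibly with $\kappa\mapsto\xi_\kappa$. It acts through a finite subgroup of $\OO_F^\times$, that is, by $\pm1$. So it changes the series $y_i$ by a common sign and fixes $\psi_s$.
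\end{proof}

\subsection{Lifts of partial Hasse invariants and of their powers}

The function $\psi$ may have zeros and poles on $\Sigma$, and so may $a_j$ on its reduction. They compensate each other as follows.

\begin{lemma}\label{lem:order}
The function $\psi$ is meromorphic on $\Po$. For every $s\in\Sigma$ we have
\[
\nu_s:=\ord_s\psi+\ord_{\bar s}a_j\ge0\,,
\]
and $\nu_s>0$ if and only if $s$ is not a cusp and $\X_{\bar s}\in D_j$.
\end{lemma}

\begin{proof}
At a cusp, $\nu_s=0$ by Proposition~\ref{prop:cusp}. Otherwise $\X$ extends to an abelian scheme over $W\ps u$, where $u^r=t_s$. Its Lie algebra has a basis $(b_i\partial_i)$ with $b_i\in W\ls u^\times$.

Over $\C$, any non-zero $\delta\in\Lambda$ extends to a section of the period lattice over a small $u$-disc. A non-zero lattice vector of an abelian variety with real multiplication has a non-zero component in every eigenline. So by \eqref{eq:period}, $(y_i\partial_i)$ is also a basis at $u=0$, and $\ord_uy_i=\ord_ub_i$. The functions $\delta_i=y_i/w_i$ are holomorphic and non-zero on $\Po$. Hence $\psi$ is meromorphic above $s$, and $r\ord_s\psi=\ord_u(b_{j'}^{\,p}/b_j)$.

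The last order is unchanged by reduction modulo $p$. Therefore $r\nu_s$ is the order of $a_jb_{j'}^{\,p}/b_j$ in $\Fb\ls u$. By \eqref{eq:hasse}, this element is the $j$-th partial Hasse invariant of the abelian scheme over $\Fb\ps u$, in the basis $(b_i\partial_i)$. It lies in $\Fb\ps u$, and it vanishes at $u=0$ exactly when $\X_{\bar s}\in D_j$.
\end{proof}

Let $N$ be the least common multiple of the orders of the elliptic points, with $N=1$ if there are none. The $t$-expansion of a form $f$ at $\ii\infty$ is $f_0$.

\begin{theorem}\label{thm:main}
Let $p\notin S$ be an odd prime, $\fp\mid p$, $1\le j\le g$ and $n\ge1$, and put $\vec k=n(p\vec e_{j'}-\vec e_j)$. There are a unique integer $d\ge0$ and a unique form $\Phi$ with $\Phi_0=1+O(t)$ such that
\begin{equation}\label{eq:space}
M_{\vec k}(\Gamma,\varphi)=\{Q(t)\,\Phi:\ Q\in\C[t],\ \deg Q\le d\}\,.
\end{equation}
The polynomial $P$ of degree at most $d$ defined by $P=1/\Phi_0+O(t^{d+1})$ lies in $R_\fp[t]$. Let $Q\in R_\fp[t]$ be any polynomial of degree at most $d$ that is congruent to $P$ modulo $\fp$, for instance $Q=P$. Then $h=Q(t)\Phi\in M_{\vec k}(\Gamma,\varphi)$ has the following properties.
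\begin{enumerate}
\item Away from the pole of $t$, the zeros of $h$ are those of $Q(t)E(t)$, where $E=\prod(t-s)$ is the product over the elliptic points $s\ne\infty$ at which $\Phi$ vanishes. The reduction of $QE$ modulo $\fp$ has the same zeros as $\ph_{\fp,j}$. If $N\mid n$, then $E=1$ and $\ord_\infty\Phi=d$.
\item At every cusp $s$, the $t$-expansion $h_s$ lies in $R_\fp\ps{t_s}$ and is congruent to $1$ modulo $\fp$.
\end{enumerate}
\end{theorem}

\begin{proof}
We move the zeros and poles of $\psi^n$ over to $a_j^n$. Put
\[
\rho=c\prod_{s\in\Sigma\setminus\{\infty\}}(t-s)^{\lfloor n\ord_s\psi\rfloor}\,,\qquad
\Phi=\psi^n/\rho\,,\qquad \alpha=a_j^n\,\bar\rho\in k_\fp(t)\,,\qquad d=\lfloor\ord_\infty\Phi\rfloor\,,
\]
where $\bar\rho$ is the reduction of $\rho$. By Proposition~\ref{prop:cusp} we can choose $c\in R_\fp^\times$ so that $\Phi_0=1+O(t)$. The points of $\Sigma$ are distinct modulo $\fp$, so $\rho$ is a unit of $R_\fp\ps{t_s}[1/t_s]$ for each $s\in\Sigma$. Hence the $t$-expansions of $\Phi$ have coefficients in $R_\fp$, and Proposition~\ref{prop:cusp} and Lemma~\ref{lem:order} become
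\begin{align}
\alpha\,\Phi_s&\equiv1\mod\fp&&\text{at every cusp }s\,,\label{eq:cong}\\
\ord_s\Phi+\ord_{\bar s}\alpha&=n\nu_s\ge0&&\text{for every }s\in\Sigma\,.\label{eq:ord}
\end{align}

The function $\Phi$ has weight $\vec k$, has no zero or pole on $\Po^\circ$, and has order in $[0,1)$ at each finite $s\in\Sigma$. Every form of weight $\vec k$ is $\Phi$ times a rational function of $t$, and such a function has integral orders. This proves \eqref{eq:space}. The orders of $\alpha$ are integers too, so \eqref{eq:ord} shows that $\alpha$ is a polynomial of degree at most $d$. It is non-zero by \eqref{eq:cong}, so $d\ge0$. The description \eqref{eq:space} clearly determines $d$, and determines $\Phi$ up to a scalar.

At the cusp $s=0$, the series $1/\Phi_0$ lies in $R_\fp\ps t$, and by \eqref{eq:cong} it reduces to the polynomial $\alpha$. Therefore $P\in R_\fp[t]$ and $Q\equiv P\equiv\alpha\bmod\fp$. Part~2 is now \eqref{eq:cong}.

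For part~1, note that $\ord_s\psi$ is an integer unless $s$ is elliptic, in which case its denominator divides $N$. So away from the pole of $t$ the form $\Phi$ can vanish only at elliptic points, and if $N\mid n$ all its orders are integers. This gives the first and last assertions. Outside the reduction of $\Sigma$, the zeros of $\alpha\bar E$ are those of $a_j$. For finite $s\in\Sigma$, the polynomial $\alpha\bar E$ vanishes at $\bar s$ exactly when one of the two terms on the left of \eqref{eq:ord} is positive, that is, when $\nu_s>0$. By Lemma~\ref{lem:order}, this means that $\bar s$ is a root of $\ph_{\fp,j}$.
\end{proof}

The choice $Q=P$ gives the form $1+O(t^{d+1})$ of the introduction.

\begin{remark}
The pole of $t$ is also covered by \eqref{eq:ord}. If it is a cusp, then $\deg\alpha=d$. If it is not, then the fiber over it lies in $D_j$ exactly when $\deg\alpha<\ord_\infty\Phi$.
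\end{remark}

Bogo and Li treat all primes $\fp\mid p$ together, with a single index $j'$. The index is automatically independent of $\fp$ when $F/\Q$ is abelian. In general the weight of the partial Hasse invariant may vary with $\fp$, and Theorem~\ref{thm:main} gives one lift for each weight that occurs. In their setting it reads as follows.

\begin{corollary}[{\cite[Theorem~1]{BL}}]\label{cor:BL}
Let $p\notin S$ be odd, and let $j'$ be the index attached to $j$ by the primes $\fp\mid p$. There is a holomorphic twisted modular form of weight $N(p\vec e_{j'}-\vec e_j)$ and trivial multiplier system such that:
\begin{enumerate}
\item its zeros are described by a $p$-integral polynomial in $t$ which, modulo each $\fp\mid p$, has the same zeros as $\ph_{\fp,j}$;
\item its $t$-expansion at every cusp is congruent to $1$ modulo $p$.
\end{enumerate}
One can take $Q(t)\Phi$ for any $p$-integral $Q\in K[t]$ with $\deg Q\le d$ and $Q\equiv P\bmod p$.
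\end{corollary}

\begin{proof}
Take $n=N$. The data $d$, $\Phi$ and $P$ are determined by the space $M_{\vec k}$, so they are the same for all $\fp\mid p$. Apply Theorem~\ref{thm:main} to each $\fp$, and recall that $p$ is unramified in $K$.
\end{proof}

\subsection{The product formula of Bogo and Li, and an example}\label{sec:ex}

We finish by checking that the forms written down in \cite{BL} are among those of Corollary~\ref{cor:BL}, up to scaling. They are $\widetilde\alpha_{p,j}(t)\,\Phi^*$, where $\widetilde\alpha_{p,j}$ is a lift of a polynomial $\alpha_{p,j}$ and
\[
\Phi^*=(\Delta/t)^{d^*}B_j^{-N}B_{j'}^{pN}\,,\qquad d^*=-\tfrac12\chi(Y)\,N\,(p\lambda_{j'}-\lambda_j)\,.
\]
Here $\chi(Y)$ is the orbifold Euler characteristic and the $\lambda_i$ are the Lyapunov exponents. By construction, $\Delta/t$ has weight $-2\chi(Y)^{-1}\vec e_1$ and only a simple zero at the pole of $t$, while $B_i$ has weight $\vec e_i-\lambda_i\vec e_1$ and no zeros. Their multipliers have modulus one.

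It follows that $\log|\Phi^*/\Phi|$ is a harmonic function of $t\in\C$ of at most logarithmic growth, hence constant. So $\Phi^*$ is a scalar multiple of $\Phi$. In particular its multiplier system is trivial and $d^*=d$. The polynomial $\alpha_{p,j}$ is specified by a congruence which says that a power of $\alpha_{p,j}\Phi^*_0$ is $1$ modulo $p$. This determines it up to a constant factor, and by \eqref{eq:cong} it is our $\alpha$ up to that factor.

As an example, take the triangle group $\Delta(2,5,\infty)$, with $F=\Q(\sqrt5)$, and let $t$ be $1$ and $\infty$ at the elliptic points of order $2$ and $5$. The series
\[
H_1={}_2F_1\bigl(\tfrac3{20},\tfrac7{20};1;t\bigr)\,,\qquad H_2={}_2F_1\bigl(\tfrac1{20},\tfrac9{20};1;t\bigr)
\]
are the expansions of forms of weights $(1,0)$ and $(0,1)$, with multipliers, that vanish only at $t=\infty$, to orders $\frac3{20}$ and $\frac1{20}$ (see \cite[\S3]{BL}). Let $p=13$, $j=2$ and $n=1$, so that $\vec k=(13,-1)$. The argument with harmonic functions gives $\Phi_0=(1-t)^\theta H_1^{13}/H_2$ with $\theta\in\{0,\frac12\}$. The order $\frac{19}{10}-\theta$ at $\infty$ must lie in $\frac15\Z$, so $\theta=\frac12$ and $d=1$. Then $\Phi_0=1+\frac4{25}t+\cdots$, and the lift has the expansion
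\[
h_0=\Bigl(1-\frac4{25}\,t\Bigr)\sqrt{1-t}\;\frac{H_1^{13}}{H_2}\,.
\]
Since $1-\frac4{25}t\equiv4(t-3)\bmod13$, the curve meets $D_2$ at $t=1$, $3$ and $\infty$. The finite points agree with the factor $(1-t)(3-t)^2$ found in \cite{B}.

\end{document}
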